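\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\nl{\smallskip\noindent}
\def\End{{\rm End}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\X{{\mathcal X}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\t{\tau}
\def\s{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\rm A}}
\newcommand{\D}{{\rm D}}
\newcommand{\E}{{\rm E}}
\DeclareMathOperator{\het}{ht}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\title[Orthogonal roots and Artin groups]{Orthogonal Roots and Representations of Artin Monoids and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Gijsbers and Wales attached a representation of the Artin monoid to each admissible orbit of sets of orthogonal roots in a finite simply laced root system. We extend their theorem to all Coxeter diagrams with labels $2$, $3$, $\infty$, and show that admissibility is necessary. In the spherical case we prove that each of these representations has a unique deformation of Lawrence-Krammer shape, linear in one new parameter, to a representation of the Artin group. The deformation is given by a bar operator. For a diagram with infinite labels it need not exist.
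\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In the Lawrence-Krammer representation (\cite{bigelow,CW,digne,Krammer}) the generators of an Artin group act by matrices $\t_i+uT_i$ whose rows and columns are indexed by positive roots. Cohen, Gijsbers and Wales \cite{poset} found analogues of the singular matrices $\t_i$ indexed by sets of orthogonal roots. They obtained representations of the Artin monoids of types $\A$, $\D$, $\E$, and expected these to extend to the Artin groups. Here we determine exactly when their construction works, without assuming that the Coxeter group is finite, and in the finite case we supply the matrices $T_i$.

Let $M$ be a Coxeter diagram on finitely many nodes, with all labels $m_{ij}$ in $\{2,3,\infty\}$. This includes every simply laced diagram. Let $W$, $A^+$ and $A$ be the Coxeter group, the Artin monoid and the Artin group of type $M$. The generators of $W$ are denoted $r_i$, those of $A^+$ and $A$ are denoted $s_i$, and the simple roots are $\a_i$. Let $\B$ be a $W$-orbit of sets of mutually orthogonal positive roots.

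Our coefficients come from a Hecke algebra $Z$ over $\Z[m]$ with generators $h_{B,i}$, where $B\in\B$ and $\a_i$ is orthogonal to $B$ (Definition \ref{def:Z}). For spherical $M$ it is the integral form of the algebra used in \cite{poset}. Let $V$ be the free right $Z$-module with basis $x_B$ $(B\in\B)$. Given a partial order on $\B$ in which $B$ and $r_iB$ are always comparable, the operators of \cite{poset} are
\begin{equation}\label{taui}
\t_ix_B=\begin{cases}
0&\text{if }\a_i\in B,\\
x_Bh_{B,i}&\text{if }\a_i\in B^\perp,\\
x_{r_iB}&\text{if }r_iB<B,\\
x_{r_iB}-mx_B&\text{if }r_iB>B.
\end{cases}
\end{equation}
Definition \ref{def:adm} extends the notion of an admissible orbit to our setting. Our first result removes the finiteness hypothesis from \cite[Theorem 1.1]{poset} and adds a converse.

\begin{Thm}\label{th:monoid}
If $\B$ is admissible, then there is a partial order on $\B$ for which $s_i\mapsto\t_i$ defines a representation of $A^+$ on $V$. If $\B$ is not admissible, then the maps (\ref{taui}) violate a braid relation for every choice of the order, of a coefficient ring with a central element $m\ne0$, and of the elements $h_{B,i}$.
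\end{Thm}

Let $V_i$ be the span of the $x_B$ with $\a_i\in B$, which is the kernel of $\t_i$. Let $p_i$ be the projection onto $V_i$ that kills the other basis vectors, and let $u$ be an indeterminate. Our second result confirms the expectation of \cite{poset} in a precise form.

\begin{Thm}\label{th:group}
Let $M$ be spherical and $\B$ admissible. There is a unique family of $Z$-linear projections $T_i$ of $V$ onto $V_i$ such that
$$s_i\mapsto\s_i=\t_i+uT_i$$
defines a representation of $A$ on $V[u^{\pm1}]$. It is given by $T_i=Up_iU^{-1}$, where $U$ is the automorphism of $V$ described in Proposition \ref{prop:U}.
\end{Thm}

For sets consisting of one root, such $T_i$ were found in \cite[Section 6]{CGW}. With commutative coefficients they were also found for triangle-free simply laced diagrams by Paris \cite{paris} and for affine ones by Castella \cite{castella}. For larger sets, the closest results concern spherical Brauer and BMW algebras. Cohen, Frenk and Wales \cite{CFW} treated the Brauer case $m=0$. The structure theorems for BMW algebras in \cite{CGWD,CWE} then imply that $A$ has representations of the expected degrees. Those theorems are proved by rewriting words, with computer assistance in type $\E$. What Theorem \ref{th:group} adds is that the matrices (\ref{taui}) themselves deform, that the deformation is unique, linear in $u$ and free of denominators, and that a single matrix $U$ governs it. The proof is the same for all types. It follows that the generic BMW algebra can be written in matrices linear in $l^{-1}$ (Corollary \ref{cor:BMW}).

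One would like Theorem \ref{th:group} to hold in the generality of Theorem \ref{th:monoid}. Proposition \ref{prop:counter} shows that it does not, even if $T_i$ may depend on $u$. The example has infinite labels, and we leave the case of non-spherical simply laced diagrams open.

Theorem \ref{th:monoid} is proved in Section \ref{sec:monoid} and Theorem \ref{th:group} in Section \ref{sec:group}. We write $i\perp j$ if $m_{ij}=2$ and $i\sim j$ if $m_{ij}=3$. To save signs, we put $z=-m$.

\section{Admissible orbits}\label{sec:adm}
Let $\Phi$ be the root system of $W$. The form is normalized by $(\a_i,\a_i)=2$ and $(\a_i,\a_j)=0,-1,-2$ for $m_{ij}=2,3,\infty$, so inner products of roots are integers. The reflection with root $\a$ is $r_\a$. For a set $B$ of positive roots, $wB$ is the set of positive roots of the form $\pm w\b$ with $\b\in B$. For a set $J$ of nodes, $\Pi_J$, $\Phi_J$ and $W_J$ are the corresponding simple roots, root subsystem and parabolic subgroup. If $W_J$ is finite, $w_J$ is its longest element.

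Every finite subgroup of $W$ is conjugate into a finite $W_J$, and in a finite root system the roots lying in a subspace form a parabolic subsystem; see \cite{Bourb}. Hence roots whose Gram matrix is the Cartan matrix of type $\A_1\A_1$ or $\A_3$ can be made simple simultaneously by an element of $W$.

\begin{Def}\label{def:adm}
The orbit $\B$ is {\em admissible} if $r_iB=r_kB$ whenever $i\sim j\sim k$, $i\perp k$, and $B\in\B$ contains both $\a_i+\a_j$ and $\a_j+\a_k$.
\end{Def}

Suppose that $\b,\g\in\pm B$ are orthogonal and that $\a$ is a root with $(\a,\b)=1$ and $(\a,\g)=-1$. Then $\eta=r_\g r_\a\b=\b-\a-\g$ is a root orthogonal to $\a$, and the involution $\kappa=r_\a r_\eta$ interchanges $\b$ and $\g$. We call $\kappa$ a {\em half-turn} of $B$.

\begin{Prop}\label{prop:adm}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\B$ is admissible.
\item Each $B\in\B$ is fixed by all of its half-turns.
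\item If a root has inner product $\pm1$ with two members of some $B\in\B$, then either it is orthogonal to all other members of $B$, or it is half the sum of four mutually orthogonal roots in $\pm B$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\a,\b,\g,\eta,\kappa$ be as above.

\nl(i)$\iff$(ii). The roots $-\a$, $\a+\g$, $\eta$ have the Gram matrix of type $\A_3$, so some $w\in W$ maps them to simple roots $\a_i,\a_j,\a_k$. Then $w\g=\a_i+\a_j$, $w\b=\a_j+\a_k$ and $w\kappa w^{-1}=r_ir_k$. Conversely, $r_ir_k$ is a half-turn of the set $B$ in Definition \ref{def:adm}.

\nl(ii)$\implies$(iii). Let $\zeta\in\pm B$ be orthogonal to $\b$ and $\g$, with $c=(\a,\zeta)>0$. Then $\kappa\zeta=\zeta-c\a+c\eta$ lies in $\pm B$, so $(\kappa\zeta,\zeta)=2-2c^2$ is $0$ or $\pm2$. Thus $c=1$, and $2\a=\b-\g+\zeta-\kappa\zeta$ is a sum of four mutually orthogonal roots.

\nl(iii)$\implies$(ii). In the first case $\kappa$ fixes the other members of $B$. In the second, write $2\a=\b-\g+\zeta-\zeta'$. Then $\kappa$ is $-1$ on the plane spanned by $\b-\g$ and $\zeta-\zeta'$ and is $1$ on its orthogonal complement. So it interchanges $\zeta$ and $\zeta'$ and fixes the remaining members of $B$.
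\end{proof}

For spherical $M$, condition (iii) says that no reflection moves exactly three members of $B$. By \cite[Proposition 2.3]{poset}, our definition then agrees with the original one. For arbitrary $M$, condition (iii) shows that every orbit of orthogonal pairs is admissible. So is every orbit in affine type $\widetilde{\A}_n$.

\section{Posets}\label{sec:posets}
List the heights of the members of $B\in\B$ in increasing order. We write $B<C$ if the list for $B$ strictly precedes the list for $C$ lexicographically. This is the partial order of Theorem \ref{th:monoid}. For a set $J$ of nodes, let $\het_J(\b)$ be the sum of the coefficients of $\b$ at the nodes outside $J$. This function is $W_J$-invariant.

\begin{Lm}\label{lm:sign}
Let $\b,\g$ be orthogonal roots and let $\a$ be a root with $(\a,\b)>0>(\a,\g)$. Then $r_\a\b-\g$ is not a multiple of $\a$, and its nonzero coefficients all have the same sign.
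\end{Lm}

\begin{proof}
As $\b-\g$ has square norm $4$, it is not a rational multiple of $\a$. This gives the first assertion. For the second, view $\Phi$ as the set of real roots of the Kac-Moody algebra with Cartan matrix $((\a_i,\a_j))$. We have $(r_\a\b,\g)>0$, so by the root string property \cite[Proposition 5.1]{Kac} the nonzero vector $r_\a\b-\g$ is a real or imaginary root. It is therefore positive or negative.
\end{proof}

\begin{Lm}\label{lm:order}
Let $B\in\B$, let $\a_i\notin B\cup B^\perp$, and let $J$ be a set of nodes containing $i$. Among the members of $B$ not orthogonal to $\a_i$, consider those with least $\het_J$. If they all have negative inner product with $\a_i$, then $r_iB>B$. If they all have positive inner product with $\a_i$, then $r_iB<B$. For $J=\{i\}$ one of these cases occurs, so $B$ and $r_iB$ are comparable.
\end{Lm}

\begin{proof}
The set $B\setminus r_iB$ consists of the members $\b$ of $B$ not orthogonal to $\a_i$, because $(r_i\b,\b)=2-(\a_i,\b)^2\ne0$. Suppose we are in the first case, and let $\g$ be one of the roots considered. If $\b\in B$ has $(\a_i,\b)>0$, then $\het_J(r_i\b-\g)>0$, so $\het(r_i\b)>\het(\g)$ by Lemma \ref{lm:sign}. If $(\a_i,\b)<0$, then $\het(r_i\b)>\het(\b)$. Thus the least height in $B\setminus r_iB$ is smaller than the least height in $r_iB\setminus B$, and $B<r_iB$. The second case follows on replacing $B$ by $r_iB$. Finally, by Lemma \ref{lm:sign}, two members of $B$ whose inner products with $\a_i$ have opposite signs have different $\het_{\{i\}}$.
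\end{proof}

The proof shows that, for spherical $M$, we compare $B$ and $r_iB$ as in \cite[Proposition 3.1]{poset}. We next describe the orbits of the finite parabolic subgroups of rank two.

\begin{Prop}\label{prop:rank2}
Let $\B$ be admissible, let $J=\{i,j\}$ with $m_{ij}<\infty$, and let $O$ be a $W_J$-orbit in $\B$. Up to interchanging $i$ and $j$, one of the following holds.
\begin{enumerate}[(i)]
\item $i\perp j$ and every member of $O$ contains $\a_i$.
\item $i\sim j$ and $O=\{B_i,B_{ij},B_j\}$, where $\a_i\in B_i$, $\a_j\in B_j$, and $B_{ij}=r_jB_i=r_iB_j$ is greater than both $B_i$ and $B_j$.
\item $i\perp j$ and $O=\{B,r_iB\}$ with $r_iB=r_jB\ne B$.
\item No member of $O$ meets $\Phi_J$, and there is $B\in O$ whose stabilizer in $W_J$ is $W_K$, where $K=\{k\in J\mid\a_k\in B^\perp\}$. If $w\in W_J$ is shortest in $wW_K$ and $k\in J$, then $r_kwB>wB$ if and only if $r_kw$ is shorter than $w$.
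\end{enumerate}
\end{Prop}

\begin{proof}
If the members of $O$ meet $\Phi_J$, then (i) or (ii) holds. The inequalities in (ii) follow from Lemma \ref{lm:order}, as $\het_{\{j\}}(\a_i)=1$. So assume they do not meet $\Phi_J$, and let $B\in O$.

Suppose there are $\b,\g\in B$ and $\a\in\Phi_J$ with $\het_J(\b)=\het_J(\g)$ and $(\a,\b)>0>(\a,\g)$. By Lemma \ref{lm:sign}, $\eta=r_\a\b-\g$ is a nonzero vector in the positive definite plane spanned by $\Pi_J$. Its square norm is $4+2(\a,\b)(\a,\g)$, so $(\a,\b)=1$ and $(\a,\g)=-1$. Hence $\eta$ is a root of $\Phi_J$ orthogonal to $\a$. This forces $i\perp j$, and $r_ir_j$ is a half-turn of $B$. By Proposition \ref{prop:adm} we are in case (iii).

Otherwise put $v_B=\sum_{\b\in B}\eps^{\het_J(\b)}\b$ for a small $\eps>0$. Then $v_{wB}=wv_B$ for $w\in W_J$. For $C\in O$ and $k\in J$, Lemma \ref{lm:order} shows that $(\a_k,v_C)$ is zero, negative or positive according as $\a_k\in C^\perp$, $r_kC>C$ or $r_kC<C$. Choose $B\in O$ with $v_B$ dominant for $W_J$. The stabilizer of $v_B$ is then $W_K$, and (iv) follows.
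\end{proof}

\section{The monoid action}\label{sec:monoid}
An infinite orbit need not have a maximal element. We therefore take the properties in \cite[Proposition 4.2]{poset} as a presentation of the coefficient algebra.

\begin{Def}\label{def:Z}
Let $Z$ be the $\Z[m]$-algebra with generators $h_{B,i}$, for $B\in\B$ and $\a_i\in B^\perp$, and the following relations, imposed whenever their terms are defined.
\begin{enumerate}[(i)]
\item $h_{B,i}^2=1-mh_{B,i}$.
\item $h_{B,i}$ and $h_{B,j}$ satisfy the braid relation of $s_i$ and $s_j$ if $m_{ij}<\infty$.
\item $h_{r_jB,i}=h_{B,i}$ if $i\perp j$.
\item $h_{r_ir_jB,j}=h_{B,i}$ if $i\sim j$ and $\a_j\notin B^\perp$.
\end{enumerate}
\end{Def}

Relations (iii) and (iv) only identify generators. Two generators that become subject to braid relations of both lengths are also equal, as they are invertible. After all such identifications, what remains is the presentation of the Hecke algebra of a Coxeter group $W_\B$. So $Z$ is free over $\Z[m]$, and $Z/mZ$ is the group ring of $W_\B$.

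Let $M$ be spherical and $\B$ admissible. Then $\B$ has a unique element $B_0$ that no $r_j$ raises \cite[Corollary 3.6]{poset}. Relations (iii) and (iv) identify every generator with some $h_{B_0,k}$. By \cite[Proposition 4.2]{poset}, $Z$ is therefore the Hecke algebra of the subdiagram of $M$ on the nodes orthogonal to $B_0$. In particular it has finite rank.

\begin{proof}[Proof of Theorem \ref{th:monoid}]
Let $\B$ be admissible. We check the braid relation for $J=\{i,j\}$ on the span $V_O$ of each orbit $O$ in Proposition \ref{prop:rank2}. In case (i) we have $\t_i=0$ on $V_O$, and in case (iii) we have $\t_i=\t_j$. In case (ii), call the three basis vectors $x_i,x_{ij},x_j$. Then
\begin{equation}\label{eq:three}
\t_ix_i=0,\qquad \t_ix_{ij}=x_j,\qquad \t_ix_j=x_{ij}+zx_j,
\end{equation}
and likewise with $i$ and $j$ interchanged. Both triple products vanish.

In case (iv), let $H_J$ be the Hecke algebra of $W_J$, with standard basis $g_w$ and $g_k^2=1+zg_k$. Map its subalgebra $H_K$ to $Z$ by $g_k\mapsto h_{B,k}$. Identify $V_O$ with $H_J\otimes_{H_K}Z$ by $x_{wB}\mapsto g_w\otimes1$, for $w$ shortest in $wW_K$. If $r_k$ moves $wB$, then $g_k$ and $\t_k$ agree on $x_{wB}$ by the description of the order. If $r_k$ fixes $wB$, then $g_kg_w=g_wg_{k'}$ with $k'\in K$, and $h_{wB,k}=h_{B,k'}$ by Definition \ref{def:Z}(iii), (iv). So $\t_k$ acts as $g_k$, and the braid relation holds.

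For the converse, suppose the braid relations hold for some choice of the data. Let $i\sim j$, let $B$ contain $\a_i+\a_j$, and write $x_{ij}=x_B$, $x_i=x_{r_jB}$, $x_j=x_{r_iB}$. If $r_iB>B$, then $\t_i\t_jx_i=x_j+zx_{ij}$. So $\t_j\t_i\t_jx_i=z\t_jx_{ij}\ne0$, whereas $\t_i\t_j\t_ix_i=0$. Hence $r_i$ lowers every member of $\B$ that contains $\a_i+\a_j$.

Now let $B,i,j,k$ be as in Definition \ref{def:adm}. The set $B'=r_ir_kB$ also contains $\a_i+\a_j$ and $\a_j+\a_k$, so $r_i$ and $r_k$ lower both $B$ and $B'$. Therefore
$$\t_i\t_kx_B=x_{B'}+zx_{r_kB},\qquad \t_k\t_ix_B=x_{B'}+zx_{r_iB}.$$
As these are equal, $r_iB=r_kB$.
\end{proof}

\section{Walls}\label{sec:walls}
In this section and the next, $M$ is spherical and $\B$ is admissible. The {\em walls} of $B\in\B$ are the hyperplanes $\b^\perp$ $(\b\in B)$ of the Euclidean space $\R\Phi$. Let $F$ be the open fundamental chamber. Let $F_I$ be its face on which the $\a_i$ with $i\in I$ vanish and the other simple roots are positive.

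For $J=I\cup\{j\}$ with $j\notin I$, put $\nu=w_Jw_I$ and define $I'$ by $\Pi_{I'}=\nu\Pi_I$. A line in $\Pi_I^\perp$ that leaves $F_I$ through $F_J$ enters $\nu^{-1}F_{I'}$. The elements $\nu$ are the generators of the groupoid of Brink and Howlett \cite{BH}. For $I=\{i\}$ we have $\nu=r_j$ if $i\perp j$, and $\nu=r_ir_j$ if $i\sim j$.

\begin{Lm}\label{lm:cut}
Let $B,C\in\B$ be distinct and let $S\subseteq C$ with $|S|\le2$. Let $X$ be a component of the complement in $S^\perp$ of the hyperplanes $\g^\perp$ $(\g\in C\setminus S)$. Then some $\b\in B$ takes both signs on $X$.
\end{Lm}

\begin{proof}
The set $X$ is invariant under translation by $C^\perp$, so any $\b$ outside the span of $C$ will do. Assume therefore that $B$ and $C$ are orthogonal bases of the same space. A member of $B\setminus C$ then has nonzero inner product with four members of $C$. Let $\g,\g'$ be two of these outside $S$, with signs changed so that they lie in the closure of $X$. The sum $\sum_{\b\in B}(\b,\g)(\b,\g')=2(\g,\g')=0$ has a nonzero term, and so it has a negative term. The corresponding $\b$ is as required.
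\end{proof}

\begin{Lm}\label{lm:twowalls}
Let $B,C\in\B$ and let $X$ be a component of the complement of the walls of $C$. Suppose that two walls of $B$ both meet $X$ but do not meet each other in $X$. Then they are interchanged by a common half-turn of $B$ and $C$ that preserves $X$.
\end{Lm}

\begin{proof}
Let $\b_1^\perp,\b_2^\perp$ be the two walls, and let $\g_1,\g_2,\dots$ be the roots in $\pm C$ that are positive on $X$. By separation of convex sets, some nonzero vector $a\b_1+b\b_2$ is a nonnegative combination of the $\g_k$. As each wall meets $X$, we have $a,b\ne0$ and $\b_1,\b_2\notin\pm C$. Change the signs of $\b_1,\b_2$ so that $a,b>0$. Write $\b_k=\pi_k+\xi_k$ with $\pi_k$ in the span of $C$ and $\xi_k\in C^\perp$. Then $a\xi_1+b\xi_2=0$.

Suppose $\xi_1,\xi_2\ne0$. By Proposition \ref{prop:adm}(iii), each $\b_k$ is orthogonal to all but at most two members of $C$, so $|\pi_k|\le1\le|\xi_k|$. From $0=(\b_1,\b_2)=(\pi_1,\pi_2)-|\xi_1||\xi_2|$ we find that $\pi_1=\pi_2$ has norm $1$ and that $\xi_2=-\xi_1$. After renumbering, $\b_1+\b_2=\g_1+\g_2$ and $\b_1-\b_2\in C^\perp$.

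Suppose $\xi_1=\xi_2=0$. Then each $\b_k$ has four nonzero coordinates $\pm\frac12$ with respect to $\g_1,\g_2,\dots$, and at least one of them is negative. Where one of the two roots has a negative coordinate, the other has a positive one. So they have opposite signs in at least two places. By orthogonality there are exactly two such places, and two further places where both are positive. After renumbering, $\b_1+\b_2=\g_1+\g_2$ and $\b_1-\b_2=\g_3-\g_4$.

In both cases $\b_1-\g_1$ and $\b_1-\g_2$ are orthogonal roots, and the product $\kappa$ of their reflections is a half-turn of both $B$ and $C$. It is $-1$ on the plane spanned by $\b_1-\b_2$ and $\g_1-\g_2$, and $1$ on the orthogonal complement. So it interchanges $\b_1$ and $\b_2$ and permutes the $\g_k$.
\end{proof}

The next two lemmas will be applied to the supports of matrices.

\begin{Lm}\label{lm:propagate}
Let $\mathcal S$ be a set of triples $(I,C,B)$ with $B,C\in\B$, $1\le|I|\le2$ and $\Pi_I\subseteq C\setminus B$. Suppose that, for each $(I,C,B)\in\mathcal S$ and each $J=I\cup\{j\}\ne I$ with $C\cap\Phi_J=\Pi_I$, we have
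$$B\cap\Phi_J=\emptyset\quad\text{and}\quad(I',\nu C,\nu B)\in\mathcal S.$$
Then $\mathcal S$ is empty.
\end{Lm}

\begin{proof}
Let $(I,C,B)\in\mathcal S$. Apply Lemma \ref{lm:cut} with $S=\Pi_I$ and with $X$ the component containing $F_I$. It gives a segment in $X$ from $F_I$ to a point where some $\b\in B$ is negative. Taken in general position, the segment passes from one face of codimension $|I|$ to the next through faces of codimension $|I|+1$. There is at least one such crossing, as $\b$ is a positive root. Choose the triple and the segment with as few crossings as possible.

Let $F_J$ be the first face crossed. As it meets $X$, we have $C\cap\Phi_J=\Pi_I$. Hence $B\cap\Phi_J=\emptyset$, and $\nu$ maps all members of $B$ and $C$ to positive roots. Applying $\nu$ to the rest of the segment gives a segment for $(I',\nu C,\nu B)$ with fewer crossings, a contradiction.
\end{proof}

\begin{Lm}\label{lm:support}
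Let $R\subseteq\B\times\B$ have the following properties for all $(C,B)\in R$ and all nodes $i$.
\begin{enumerate}[(a)]
\item If $\a_i\in B$, then $\a_i\in C$ and $(r_ir_jC,r_ir_jB)\in R$ for each $j\sim i$.
\item If $\a_i\notin C$, then $R$ contains $(r_iC,r_iB)$, or it contains both $(r_iC,B)$ and $(C,r_iB)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item If $R$ is not empty, it contains a pair $(B,B)$.
\item There is $B\in\B$ such that $(C,B)\in R$ implies $C=B$.
\end{enumerate}
\end{Lm}

\begin{proof}
We use induction on the size of the members of $\B$, the case $\B=\{\emptyset\}$ being trivial. Let $\a=\a_i$ be any simple root that belongs to a member of $\B$. Put $\Phi'=\Phi\cap\a^\perp$, with the induced positive system. Its Weyl group $W'$ is the stabilizer of $\a$. Set
\begin{align*}
\B'&=\{B\setminus\{\a\}\mid\a\in B\in\B\},\\
R'&=\{(C\setminus\{\a\},B\setminus\{\a\})\mid(C,B)\in R,\ \a\in B\}.
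\end{align*}
We first show that the induction hypothesis applies to $\B'$ and $R'$.

Suppose $\a$ lies in both $B$ and $wB$. Then $w^{-1}\a$ is a root in $\pm B$ in the same irreducible component as $\a$. Two orthogonal roots in one component have inner product $-1$ with a common root: make them simple and add up the simple roots between them. So either $w^{-1}\a=\pm\a$, or a half-turn of $B$ maps $\a$ to $\pm w^{-1}\a$. Multiplying $w$ by this half-turn and by $r_\a$ as needed, we get $w\in W'$ without changing $wB$. Thus $\B'$ is a single $W'$-orbit. It is admissible by Proposition \ref{prop:adm}(iii).

Call $w$ a {\em slide} if $w=(r_{i_{n-1}}r_{i_n})\cdots(r_{i_1}r_{i_2})$ for a path $i=i_1\sim\dots\sim i_n$. By (a), for $B$ and $C$ containing $\a$ we have $(C,B)\in R$ if and only if $(wC,wB)\in R$. So $R'$ inherits (a) and (b), provided that each set $P$ consisting of one simple root of $\Phi'$, or of two adjacent ones, is mapped to simple roots of $\Phi$ by some slide.

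To see this, let $Y$ be the open fundamental chamber of $\Phi'$ in $\a^\perp$. It contains $F_{\{i\}}$, and all faces of codimension two inside it have type $\A_2$. Hence every face of codimension one in $Y$ has the form $w^{-1}F_{\{k\}}$ with $w$ a slide. Choose one whose closure contains a point $v$ in general position in $\overline Y\cap P^\perp$. The roots orthogonal to $wv$ form a standard parabolic subsystem. It is spanned by $w\a$ and the images of the members of $P$, so it has type $\A_1\A_1$ or $\A_1\A_2$. These images are positive, and hence simple.

Now (ii) follows from (a) and assertion (ii) for $R'$. For (i) it suffices to find $(C,B)\in R$ such that $B$ contains a simple root. Let $\mu(B)$ be the least height in $B$. By (b), every member of $\B$ is the first entry of a pair in $R$, so there are pairs with $\mu(C)\ge\mu(B)$. Choose such a pair with $\mu(B)$ minimal, and suppose $\mu(B)>1$. Take a node $k$ with $\mu(r_kB)=\mu(B)-1$. As $\a_k\notin C$, property (b) gives a pair $(C',r_kB)\in R$ with $\mu(C')\ge\mu(C)-1$. This contradicts minimality.
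\end{proof}

\section{A bar operator}\label{sec:bar}
The ring $Z$ has an involutory automorphism with $\bar z=-z$ and $\bar h_{B,i}=h_{B,i}^{-1}$. We write $Z$-linear maps as matrices, $Nx_B=\sum_Cx_CN_{C,B}$, and apply the bar entrywise. The $\bar\t_i$ satisfy the braid relations because the $\t_i$ do. With $q_i=1-p_i$ we have
\begin{equation}\label{eq:quad}
\t_i^2=q_i+z\t_i,\qquad\bar\t_i^2=q_i-z\bar\t_i.
\end{equation}
We study the equations
\begin{equation}\label{eq:U}
\t_iN\bar\t_i=q_iN\qquad\text{for all nodes }i.
\end{equation}
They say that $N$ preserves $V_i$ and intertwines $\bar\t_i$ with $\t_i^{-1}$ on $V/V_i$. They resemble the recursion for the $R$-polynomials of Kazhdan and Lusztig \cite{KL} and for bar operators on quasiparabolic sets \cite{marberg}. The difference is that nothing is required of the rows $C$ with $\a_i\in C$.

\begin{Lm}\label{lm:entries}
Let $K$ be a commutative $\Z[z]$-algebra and let $N$ be a solution of (\ref{eq:U}) with entries in $Z\otimes_{\Z[z]}K$.
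\begin{enumerate}[(i)]
\item If $\a_i\in B\cap C$ and $i\sim j$, then $N_{r_ir_jC,r_ir_jB}=N_{C,B}$.
\item The diagonal entries of $N$ are all equal. If they are zero, then $N=0$.
\item For some $B\in\B$ we have $Nx_B=x_BN_{B,B}$.
\end{enumerate}
\end{Lm}

\begin{proof}
We have $N_{C,B}=0$ if $\a_i\in B\setminus C$. For $\a_i\notin B\cup C$, multiplying out (\ref{eq:U}) gives
\begin{align*}
N_{r_iC,r_iB}&=N_{C,B}&&\text{if }C<r_iC\text{ and }B<r_iB,\\
N_{C,r_iB}&=N_{r_iC,B}+zN_{C,B}&&\text{if }C<r_iC\text{ and }B<r_iB,\\
N_{C,r_iB}&=h_{C,i}N_{C,B}&&\text{if }\a_i\in C^\perp\text{ and }B<r_iB,\\
N_{r_iC,B}&=N_{C,B}h_{B,i}^{-1}&&\text{if }C<r_iC\text{ and }\a_i\in B^\perp.
\end{align*}
The first equation shows that the diagonal is constant. Used twice, with Proposition \ref{prop:rank2}(ii), it also gives (i). By (i) and the four equations, the set of pairs $(C,B)$ with $N_{C,B}\ne0$ satisfies the hypotheses of Lemma \ref{lm:support}. That lemma gives the remaining assertions.
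\end{proof}

The module $V/zV$ has the $\Z$-basis $\X=\{x_B\omega\mid B\in\B,\ \omega\in W_\B\}$. We say that $x_B\omega$ lies {\em over} $B$. Let $r_i$ act on $\X$ as $\t_i+p_i$ modulo $z$. This is an action of $W$. Indeed, the braid relations are immediate in cases (i) and (ii) of Proposition \ref{prop:rank2}, and they follow from Theorem \ref{th:monoid} in the other cases. A half-turn of $B$ fixes every element of $\X$ over $B$. To see this, conjugate to the situation of Definition \ref{def:adm}, where $r_ix_B=x_{r_iB}=r_kx_B$. Both facts are due to Cohen, Frenk and Wales \cite[Section 3]{CFW}.

\begin{Prop}\label{prop:U}
There is a unique solution $U\in\End_Z(V)$ of (\ref{eq:U}) whose diagonal entries are $1$. It satisfies $U\equiv1\bmod z$ and $U^{-1}=\overline U$.
\end{Prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lm:entries}(ii). We first construct $U$ as a power series in $z$. Suppose that $U$ has diagonal entries $1$, that it preserves each $V_i$, and that every
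$$E_i=\t_iU\bar\t_i-q_iU$$
is divisible by $z^n$. For $n=1$ the identity has these properties. We will correct $U$ by a multiple of $z^n$ so that they hold for $n+1$. Let $\eps_i$ be $z^{-n}E_i$ modulo $z$, viewed as an integer matrix indexed by $\X$.

Let $y,x\in\X$ lie over $C$ and $B$, respectively. Since $E_i=q_iE_iq_i$, we have $\eps_i(y,x)=0$ if $\a_i\in B\cup C$. The same is true if $B=C$. This is clear for $\a_i\in B^\perp$. If $U$ has the block $\left(\begin{smallmatrix}1&b\\c&1\end{smallmatrix}\right)$ on a pair $B<r_iB$, then $E_i$ has the block $\left(\begin{smallmatrix}ze&-e\\e&0\end{smallmatrix}\right)$ with $e=b-c-z$, and its diagonal is divisible by $z^{n+1}$. Furthermore, (\ref{eq:quad}) gives $\t_iE_i\bar\t_i+E_i=zE_i\bar\t_i$, so
\begin{equation}\label{eq:anti}
\eps_i(r_iy,r_ix)=-\eps_i(y,x).
\end{equation}

Let $J$ consist of two nodes, and let $q_J$ be the coordinate projection onto the span of the $x_C$ with $C\cap\Phi_J=\emptyset$. It commutes with $\t_k$ for $k\in J$. For either reduced word $i_1\cdots i_s$ of $w_J$ we have the telescoping sum
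\begin{multline}\label{eq:tele}
\sum_{a=1}^s q_J\t_{i_1}\cdots\t_{i_{a-1}}E_{i_a}\bar\t_{i_{a-1}}\cdots\bar\t_{i_1}\\
=q_J\big(\t_{i_1}\cdots\t_{i_s}U\bar\t_{i_s}\cdots\bar\t_{i_1}-U\big).
\end{multline}
The right hand side is the same for both words.

Now fix $y$ and $x$ with $B\ne C$. Give the step from the chamber $wF$ to the chamber $wr_iF$ the {\em weight} $\eps_i(w^{-1}y,w^{-1}x)$. Reversing a step changes the sign of its weight by (\ref{eq:anti}), and a step across a wall of $B$ has weight zero.

Consider a face $wF_J$ of codimension two that lies on no wall of $C$. Divide (\ref{eq:tele}) by $z^n$, reduce modulo $z$, and take the entry at $(w^{-1}y,w^{-1}x)$. We find that the two galleries going halfway around the face from $wF$ have equal weight, provided each is stopped at the first wall of $B$ that it reaches. If no wall of $B$ contains the face, the full circuit therefore has weight zero. If some wall of $B$ contains it, take $wF$ adjacent to such a wall, so that one gallery stops at once. This shows that each part of the circuit between consecutive crossings of walls of $B$ has weight zero. Again the full circuit has weight zero.

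Let $X$ be a component of the complement of the walls of $C$. As $X$ is convex, every closed gallery in $X$ can be contracted across faces of codimension two in $X$, and so has weight zero. Hence there is an integer function $f$ on the chambers in $X$, unique up to a constant, such that $f(wF)-f(wr_iF)$ is the weight of the step.

Suppose $\b\in B$ and $\b^\perp$ meets $X$. As $\b^\perp\cap X$ is convex, the discussion of circuits shows that $f$ takes a single value $f_\b$ on all chambers in $X$ adjacent to $\b^\perp$. It also shows that $f_\b=f_{\b'}$ if the two walls meet in $X$. If they do not, take $\kappa$ as in Lemma \ref{lm:twowalls}. It fixes $x$ and $y$, so it preserves weights, and $f\circ\kappa-f$ is constant. This constant is zero because $\kappa^2=1$. Thus $f_\b=f_{\b'}$ in this case too. By Lemma \ref{lm:cut}, at least one wall of $B$ meets $X$. So there is exactly one choice of $f$ for which all $f_\b$ vanish.

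Doing this for every $X$ gives a function $f_{y,x}$ on all chambers. By uniqueness, $f_{y,x}(wF)=f_{w^{-1}y,w^{-1}x}(F)$. Put $G(y,x)=f_{y,x}(F)$ if $B\ne C$, and $G(y,x)=0$ if $B=C$. Then
\begin{align*}
G(y,x)&=0&&\text{if }\a_i\in B\setminus C,\\
G(y,x)-G(r_iy,r_ix)&=\eps_i(y,x)&&\text{if }\a_i\notin C.
\end{align*}
The $\eps_i$ commute with the right action of $W_\B$, and by uniqueness so does $G$. Lift $G$ to a matrix over $Z$, lifting zero entries to zero. Then $U+z^nG$ has the required properties for $n+1$. In the limit we get a solution $U\equiv1\bmod z$ over $Z\otimes\Z[[z]]$.

Next we show that $U$ is polynomial in $z$. As $Z$ has finite rank, the conditions on $U$ form a finite linear system over $\Q[z]$. By Lemma \ref{lm:entries}(ii) it has only one solution over $\Q((z))$, so the coordinates of $U$ are rational functions. Suppose they have a pole at a complex number $z_0$. The leading Laurent coefficient of $U$ at $z_0$ is then a nonzero solution of (\ref{eq:U}), specialized at $z=z_0$, with zero diagonal. This contradicts Lemma \ref{lm:entries}(ii). So the coordinates lie in $\Q[z]\cap\Z[[z]]=\Z[z]$.

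Finally, $U$ has an inverse over $Z\otimes\Z[[z]]$, which preserves each $V_i$. Inverting (\ref{eq:U}) on $V/V_i$ and applying the bar shows that $\overline{U^{-1}}$ is also a solution. By Lemma \ref{lm:entries}(iii), $U$ fixes some $x_B$. Hence one diagonal entry of $\overline{U^{-1}}$ is $1$, and Lemma \ref{lm:entries}(ii) gives $\overline{U^{-1}}=U$.
\end{proof}

\begin{Example}
Let $M=\A_3$ and let $\B$ be the orbit of single roots, which we index by their supports. Then $Z$ has a single generator $h$. The map $U$ fixes $x_1,x_2,x_3$, and
\begin{align*}
Ux_{12}&=x_{12}+z(x_1+x_2),\qquad Ux_{23}=x_{23}+z(x_2+x_3),\\
Ux_{123}&=x_{123}+z(x_{12}+x_{23})+z(x_1+x_3)h+z^2x_2.
\end{align*}
\end{Example}

\section{The group action}\label{sec:group}
For the moment, let $M$ be any of our diagrams and let $\B$ be admissible. Extend scalars to $Z[u^{\pm1}]$, let $T_i$ be any projection onto $V_i$, and put $\s_i=\t_i+uT_i$. Then $\s_i$ acts as $u$ on $V_i$ and as $\t_i$ on $V/V_i$, so it is invertible. By (\ref{eq:quad}), the map
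$$Q_i=\s_i^2-z\s_i-1$$
has image in $V_i$, and it acts on $V_i$ as $u^2-zu-1$. The following criterion extends Castella's criterion for single roots \cite[Section 2.1]{castella}.

\begin{Lm}\label{lm:adjacent}
Let $i\sim j$ and let $\rho:V_i\to V_j$ be the isomorphism $x_B\mapsto x_{r_ir_jB}$. Then $\s_i\s_j\s_i=\s_j\s_i\s_j$ if and only if
\begin{equation}\label{eq:adj}
T_iV_j=0,\qquad T_jV_i=0,\qquad\rho T_i\t_j=T_j\t_i.
\end{equation}
In that case $\s_i\s_j=\rho$ on $V_i$, and $Q_i=-zu\rho^{-1}$ on $V_j$.
\end{Lm}

\begin{proof}
Define $\iota$ on $V_i$ by $\iota x_B=x_{r_jB}$. By (\ref{eq:three}), on $V_i$ we have $\t_j=\iota+z$ and $\t_i\t_j=\rho$. On $V_j$ we have $\t_i=\iota\rho^{-1}+z$ and $\t_j\t_i=\rho^{-1}$. Therefore
\begin{align*}
u^{-1}(\s_i\s_j\s_i-\t_i\t_j\t_i)&=T_i\s_j\s_i+\iota\rho^{-1}T_j\s_i+(zT_j\s_i+\rho T_i),\\
u^{-1}(\s_j\s_i\s_j-\t_j\t_i\t_j)&=(zT_i\s_j+\rho^{-1}T_j)+\iota T_i\s_j+T_j\s_i\s_j.
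\end{align*}
In each line the three terms are the components in $V_i\oplus\iota V_i\oplus V_j$. The middle components agree if and only if $\rho T_i\s_j=T_j\s_i$. Given this, the outer ones agree if and only if $T_jQ_i=T_iQ_j=0$, that is, $T_jV_i=T_iV_j=0$. Together these conditions are equivalent to (\ref{eq:adj}).

Assume (\ref{eq:adj}) and use the notation of (\ref{eq:three}). Then $T_i\t_jx_i=0$, so $\s_i\s_jx_i=x_j$ and $T_ix_{ij}=-zx_i$. Hence $Q_ix_j=\s_ix_{ij}-x_j=-zux_i$.
\end{proof}

The commutation relations will be derived from identities among relations in rank three. Rank three plays a similar part in the deformation theory of Etingof and Rains \cite{ER}.

\begin{proof}[Proof of Theorem \ref{th:group}]
Put $T_i=Up_iU^{-1}$. As $U$ and $U^{-1}$ preserve $V_i$, this is a projection onto $V_i$. By (\ref{eq:quad}) and (\ref{eq:U}),
\begin{equation}\label{eq:mod}
\t_j=U(\bar\t_j+z)U^{-1}\quad\text{on }V/V_j.
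\end{equation}

Let $i\sim j$. Then $p_iV_j=0$, so $T_iV_j=0$, and likewise $T_jV_i=0$. By (\ref{eq:mod}) we have $T_i\t_j=Up_i(\bar\t_j+z)U^{-1}$. The map $p_i(\bar\t_j+z)$ sends $x_B$ to $x_{r_jB}$ if $\a_i+\a_j\in B$, and to zero otherwise. Hence $\rho p_i(\bar\t_j+z)=p_j(\bar\t_i+z)$. By Lemma \ref{lm:entries}(i), $U\rho=\rho U$ on $V_i$. So (\ref{eq:adj}) holds, and with it the braid relation for $i$ and $j$.

Let $i\perp j$. The maps $T_i$ and $T_j$ commute, so
$$[\s_i,\s_j]=uD_{ij},\qquad\text{where }D_{ij}=[\t_i,T_j]+[T_i,\t_j]$$
does not involve $u$. As $\s_i$ preserves $V_j$, on which $\s_j$ is scalar, $D_{ij}$ kills $V_j$. As $p_i$ commutes with $\bar\t_j$, equation (\ref{eq:mod}) shows that $\s_i$ and $\s_j$ commute on $V/V_j$. By symmetry, $D_{ij}$ kills $V_i+V_j$ and has image in $V_i\cap V_j$.

Suppose that not all $D_{ij}$ vanish, and let $z^n$ be the highest power of $z$ dividing them all. For $I=\{i,j\}$, let $d_I$ be the integer matrix $(z^{-n}D_{ij}\bmod z)\,r_ir_j$ indexed by $\X$; its sign will not matter. Let $\mathcal S$ be the set of triples $(I,C,B)$ such that $d_I(y,x)\ne0$ for some $y$ over $C$ and $x$ over $B$. This set is not empty, and $\Pi_I\subseteq C\setminus B$ for each of its members. We verify the hypothesis of Lemma \ref{lm:propagate}, which gives a contradiction.

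Let $d_I(y,x)\ne0$, and let $J\supset I$ consist of three nodes with $C\cap\Phi_J=\Pi_I$. In the unit sphere of $\R\Phi_J$, join a general point of the fundamental chamber to its antipode by a half circle, and rotate the half circle through a full turn. Each general position gives a reduced word for $w_J$. The half circle passes each vertex of the Coxeter complex once, and there the word changes by a braid move. Moves of length three do not change the corresponding product of the $\s_k$. Adding up the other changes, we find
\begin{equation}\label{eq:loop}
\sum\pm\,\s_aD_{kl}\s_b=0.
\end{equation}
The sum is over the cosets $aW_{\{k,l\}}$ in $W_J$ with $k\perp l$. Here $a$ is shortest in its coset, $w_J=ar_kr_lb$, and $\s_a,\s_b$ are products along reduced words for $a$ and $b$.

Divide (\ref{eq:loop}) by $z^n$, reduce modulo $z$, and take the entry at $(y,w_Jx)$. Modulo $z$, a product $\s_w$ maps an element $x'\in\X$ over $B'$ to $u^ewx'$, where $e$ is the number of members of $B'$ made negative by $w$. So the term for $aW_{\{k,l\}}$ is $\pm d_{\{k,l\}}(a^{-1}y,a^{-1}x)$ times a power of $u$. It vanishes unless $a\Pi_{\{k,l\}}=\Pi_I$, which leaves only the two vertices orthogonal to $\Pi_I$. For the first, $a=1$ and $b=w_Iw_J$, and the exponent of $u$ is $|B\cap\Phi_J|$. For the second, $a=\nu^{-1}$ and $b=1$, and the exponent is zero. Thus
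$$u^{|B\cap\Phi_J|}\,d_I(y,x)=\pm\,d_{I'}(\nu y,\nu x).$$
Both matrix entries are integers and the first is not zero. Hence $B\cap\Phi_J=\emptyset$ and $(I',\nu C,\nu B)\in\mathcal S$, as required. We conclude that all $D_{ij}$ vanish, so the $\s_i$ define a representation of $A$.

It remains to prove uniqueness. Let $(T_i')$ be a different family as in the theorem. Let $z^n$ be the highest power of $z$ dividing all $T_i-T_i'$, and let $N_i$ be $z^{-n}(T_i-T'_i)$ modulo $z$. Then $N_i=p_iN_iq_i$. Suppose $N_i(y,x)\ne0$, with $y$ over $C$ and $x$ over $B$, so that $\a_i\in C\setminus B$.

Let $j\perp i$ with $\a_j\notin C$. The commutation relation gives $[\t_i,N_j]+[N_i,\t_j]=0$, and multiplying by $q_j$ yields $q_jN_i\t_j=\t_jN_i$. The entry at $(r_jy,x)$ shows that $\a_j\notin B$ and $N_i(r_jy,r_jx)\ne0$.

Let $j\sim i$. By Lemma \ref{lm:adjacent} we have $N_iV_j=0$, so $\a_j\notin B$, and also $\rho N_i\t_j=N_j\t_i$. Applying the last equation to $r_jx$ shows that $\a_i+\a_j\notin B$ and $N_j(r_ir_jy,r_ir_jx)\ne0$.

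So the triples $(\{i\},C,B)$ arising in this way satisfy the hypothesis of Lemma \ref{lm:propagate}. This contradiction ends the proof.
\end{proof}

From (\ref{eq:U}) one checks that $\s_i^{-1}=U\bar\t_iU^{-1}+u^{-1}p_i$. With $\bar u=u^{-1}$, this says that the semilinear involution $v\mapsto U\bar v$ conjugates each $\s_i$ to its inverse.

Recall from \cite{CGW} that the BMW algebra of type $M$ over $\Q(l,m)$ has generators $g_i$, subject to the braid relations, to $g_ie_i=l^{-1}e_i$, and to $e_ig_je_i=le_i$ for $i\sim j$. Here $e_i=lm^{-1}(g_i^2+mg_i-1)$. We write $V_\B$ and $Z_\B$ to show the dependence on $\B$.

\begin{Cor}\label{cor:BMW}
Let $M$ be connected and spherical. Then $g_i\mapsto\t_i+l^{-1}T_i$ defines an isomorphism from the BMW algebra of type $M$ onto
$$\prod_\B\End_{Z_\B}(V_\B)\otimes\Q(l,m),$$
where $\B$ runs over all admissible orbits, including $\{\emptyset\}$.
\end{Cor}

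\begin{proof}
Put $u=l^{-1}$. Then $e_i$ acts as $lm^{-1}Q_i$ and has image in $V_i$, so $\s_ie_i=l^{-1}e_i$. By Lemma \ref{lm:adjacent}, on $V_i$ we have $e_i\s_j=le_i\s_i\s_j=le_i\rho=l$. So the map is a homomorphism. The dimension of the BMW algebra is $\sum_\B|\B|^2|W_\B|$ by \cite[Lemma 1.2]{CFW} and \cite[Theorem 1.1]{CWE}. It therefore suffices to prove surjectivity, and this may be done at $u=0$.

Each admissible orbit has a member $B$ that is the smallest admissible set containing $\Pi_Y$, for some set $Y$ of pairwise nonadjacent nodes; see \cite[Section 4]{CGWD} and \cite[Section 2]{CWE}. By (\ref{eq:quad}), $\prod_{i\in Y}p_i$ is a polynomial in the $\t_i$. It acts on $V_\B$ as the matrix unit at $(B,B)$. It acts as zero for every other orbit whose members have size at most $|B|$. By (\ref{taui}), multiplying it on both sides by the $\t_i$ and taking linear combinations produces all matrix units on $V_\B$, and then all their multiples by the $h_{C,i}$. Ordering the orbits by the size of their members, we obtain surjectivity.
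\end{proof}

We end by showing that Theorem \ref{th:group} does not extend to all diagrams covered by Theorem \ref{th:monoid}.

\begin{Prop}\label{prop:counter}
Let $M$ have nodes $1,2,3,4$ with $m_{12}=m_{34}=3$, $m_{23}=m_{24}=2$ and $m_{13}=m_{14}=\infty$. The orbit $\B$ of $\{\a_2,\a_3\}$ is admissible. There are no projections $T_i$ onto $V_i$, with entries in $Z[u^{\pm1}]$, for which the maps $\t_i+uT_i$ satisfy the braid relations.
\end{Prop}

\begin{proof}
All orbits of pairs are admissible. The group $W$ is the free product of $W_{\{1,2\}}$ and $W_{\{2,3,4\}}$ amalgamated over $\langle r_2\rangle$. As $r_3$ is not conjugate to $r_2$, its centralizer lies in the second factor, and so equals $\langle r_2,r_3\rangle$. Thus $\a_2$ is the only positive root orthogonal to $\a_3$, and $V_3\subseteq V_2$.

Suppose the $T_i$ exist. Then $Q_3Q_2=Q_2Q_3=(u^2-zu-1)Q_3$. Let $B=r_2r_1\{\a_2,\a_4\}$. Applying Lemma \ref{lm:adjacent} twice gives $Q_3Q_2x_B=z^2u^2x_{\{\a_2,\a_3\}}$. So $u^2-zu-1$ divides $z^2u^2$ in $Z[u^{\pm1}]$. This is impossible, because every nonzero multiple of $u^2-zu-1$ involves at least two powers of $u$.
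\end{proof}

We do not know whether such an example exists among simply laced diagrams. In an infinite root system two walls may fail to meet inside the Tits cone, so Lemma \ref{lm:cut}, on which our construction rests, is not available there.

\end{document}
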